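\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=\rm(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{^{\mathsf{T}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\RANK}{RANK}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{P}}

\begin{document}

\title[A Short Proof of the Lower Bound for Approximating Matrix Rank]
{A Short Proof of the Communication Lower Bound\\ for Approximating Matrix Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let Alice and Bob hold matrices $A$ and $B$ over a finite field $\F$, with the
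promise that $A+B$ has rank $r$ or rank $R$, where $r<R$. Sherstov and
Storozhenko (2024) proved that telling these cases apart takes
$\Omega(1+r^{2}\log|\F|)$ communication, even for quantum protocols with prior
entanglement and error probability $\frac12-\frac14|\F|^{-r/3}$. We give a
short, elementary proof of this theorem for all fields, dimensions, and ranks.
The idea is to run the protocol on the product of two uniformly random matrices
with inner dimension $t$. The acceptance probability is then a bounded
polynomial in $|\F|^{-t}$, whose coefficients we control by isolating a dominant
term. The proof uses no dual witness, no Gaussian binomial coefficients, and no
formula for the Fourier spectrum of matrices of a given rank.

With one more estimate, the same argument allows the constant $1/3$ in the error
probability to be replaced by any constant less than $1$.
\end{abstract}

\maketitle

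\section{Introduction}

How much must two parties communicate to learn the rank of a matrix that they
share? This question has a long history in Yao's two-party
model~\cite{Yao79,Yao93}, where Alice has a matrix $A$, Bob has a matrix $B$,
and the shared matrix is $A+B$. For matrices of order $n$ over a field of prime
size $p$, Chu and Schnitger~\cite{CS95} obtained a deterministic lower bound of
$\Omega(n^{2}\log p)$. Sun and Wang~\cite{SW12} showed that randomized and
quantum protocols need this much communication to test singularity, and Li, Sun,
Wang, and Woodruff~\cite{LSWW14} showed the same under the promise that the rank
is $n-1$ or $n$. Finally, Sherstov and Storozhenko~\cite{SS24} proved an optimal
lower bound for every pair of ranks and every finite field, with error
probability exponentially close to $1/2$. The purpose of this paper is to give a
simple proof of their theorem.

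\subsection{Matrix rank problem}

Fix a finite field $\F$ and integers $n,m,R,r$ with
$\min\{n,m\}\geq R>r\geq0$. For $A,B\in\F^{n\times m}$, put
\[
\RANK_{r,R}^{\F,n,m}(A,B)=
\begin{cases}
-1 & \text{if }\rk(A+B)=r,\\
1 & \text{if }\rk(A+B)=R,\\
* & \text{otherwise,}
\end{cases}
\]
where $*$ marks the inputs on which any answer is acceptable. We write
$Q_{\varepsilon}^{*}$ for quantum communication complexity with error
$\varepsilon$ and unlimited prior entanglement. A lower bound in this model is
in particular a lower bound for public-coin randomized protocols. The result
that we reprove is the following~\cite[Theorem~1.1]{SS24}.

\begin{thm}[Sherstov and Storozhenko]\label{thm:main}
For every finite field $\F$ and all integers $n,m,R,r$ with
$\min\{n,m\}\geq R>r\geq0$,
\[
Q_{\frac12-\frac{1}{4|\F|^{r/3}}}^{*}(\RANK_{r,R}^{\F,n,m})
\geq c\,(1+r^{2}\log|\F|),
\]
where $c>0$ is an absolute constant. The same bound therefore holds for error
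$1/4$.
\end{thm}

Our proof gives $c=10^{-4}$ and treats all parameter settings at once. Its only
imported ingredient is the standard factorization of the acceptance
probabilities of a quantum protocol (Theorem~\ref{thm:LS}), on which the
original proof also rests.

It is shown in~\cite[Theorem~1.2]{SS24} that $O(1+r^{2}\log|\F|)$ classical bits
suffice for error $1/3$, and that two bits suffice for error
$\frac12-\frac1{32}|\F|^{-r}$. These results leave a gap between the exponents
$r/3$ and $r$ in the error probability. A small addition to our proof covers the
range in between.

\begin{thm}\label{thm:large-error}
In the setting of Theorem~\ref{thm:main}, for every real $h\in[0,r]$,
\[
Q_{\frac12-\frac{1}{4|\F|^{r-h}}}^{*}(\RANK_{r,R}^{\F,n,m})
\geq 10^{-3}\,(1+h^{2}\log|\F|).
\]
\end{thm}

Thus, the complexity remains $\Omega(1+r^{2}\log|\F|)$ for error
$\frac12-\frac14|\F|^{-\alpha r}$, for any constant $\alpha<1$. We do not
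revisit the determinant and subspace problems, which are also solved
in~\cite{SS24}.

\subsection{Previous approaches}

Let $q=|\F|$. The quantum lower bounds of~\cite{SW12,LSWW14,SS24} are proved by
duality. One exhibits a \emph{witness}, that is, a signed weighting of the inputs
that correlates with the problem and has small spectral norm. The witness
of~\cite{SW12,LSWW14} is the Fourier transform of the nonsingularity function.
As explained in~\cite{SS24}, it can handle neither a large gap between $r$ and
$R$ nor error close to $1/2$.

Sherstov and Storozhenko, whose proof of Theorem~\ref{thm:main} is the only one
that we know of, design a new witness. Their central object is the Fourier
coefficient $\Gamma(s,t)$, at a matrix of rank $s$, of the uniform distribution
on square matrices of rank $t$. They compute the rank distribution of a corner of
a random nonsingular matrix and combine it with Sun and Wang's exact formula for
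$\Gamma(n,\cdot)$. From the resulting expression they deduce that $\Gamma(s,t)$
is a polynomial in $q^{-t}$ of degree at most $s$, and that
$|\Gamma(s,t)|\leq128q^{-st/2}$. They then use the Cauchy binomial theorem and a
correcting polynomial to build a function of the rank that is orthogonal to all
low-degree polynomials in $q^{-t}$ and has almost all of its weight on the two
promised ranks. This function is lifted to a matrix, whose singular values yield
the lower bound.

\subsection{Our approach}

We analyze the protocol directly. Let $f(X)$ be its acceptance probability on a
uniformly random pair $(A,B)$ with $A+B=X$. If the protocol has cost $C$, then
$\|\widehat f\|_{1}\leq4^{C}$. Write $4^{C}=q^{\kappa^{2}}$, so that our goal is
essentially to show that $\kappa=\Omega(r)$. Let $a_{s}$ be the sum of the
Fourier coefficients of $f$ at the matrices of rank $s$. The proof has three
steps.

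\begin{enumerate}
\item If $U\in\F^{n\times t}$ and $V\in\F^{t\times m}$ are uniformly random, then
$\Exp f(UV)=\sum_{s}a_{s}q^{-st}$. The product $UV$ need not satisfy the promise.
All we use is that the left-hand side is a probability, so that the polynomial
$\sum_{s}a_{s}z^{s}$ is bounded by $1$ at $z=q^{-1},q^{-2},q^{-3},\ldots$.

\item Since $\sum|a_{s}|\leq q^{\kappa^{2}}$, this forces
$|a_{s}|\leq6q^{6\kappa s}$. The reason is that at a suitable point $z=q^{-t}$,
one term outweighs all the other low-degree terms together and so cannot be
canceled by them.

\item Conditioning $U$ and $V$ to have rank $t$ makes $UV$ a uniformly random
matrix of rank $t$. By Cauchy--Schwarz, this replaces $q^{-st}$ with a number of
absolute value at most $4q^{-st/2}$. Hence, the average of $f$ on rank $t$ is
within $O(q^{6\kappa-t/2})$ of $a_{0}$, both for $t=r$ and for $t=R$.
\end{enumerate}

The saving comes from using two distributions for two purposes. The
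unconditioned product supplies the algebraic structure for free, and about the
distribution on matrices of rank exactly $t$ we need only a crude inequality.

\subsubsection*{Sources of the ideas}
The grouping of Fourier coefficients by rank, the use of polynomials in
$q^{-t}$, and the form of the bound on $\Gamma(s,t)$ all come from~\cite{SS24}.
Up to normalization, the numbers $\Gamma(s,t)$ are the eigenvalues of Delsarte's
bilinear forms scheme~\cite{Del78}. Approximating the acceptance probability of
a quantum protocol by a bounded univariate polynomial is due to
Razborov~\cite{Raz03}. The function $f$ is the analogue of the XOR-fiber studied
by Girish, Sinha, Tal, and Wu~\cite{GSTW23}, and Wang~\cite{Wan26} likewise
bounds coefficients by running a protocol on auxiliary distributions, for a
different problem. Polynomials bounded on a geometric progression were used for
quantum query lower bounds by Koiran, Nesme, and Portier~\cite{KNP05}, and later
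for rank problems in~\cite{AG18,CHL21}. The Fourier transform of $UV$ is well
known; see, e.g.,~\cite{CDS26}. Step~(ii) borrows the maximal term device of
Wiman--Valiron theory~\cite{Hay74}, and step~(iii) is the usual proof of
Lindsey's lemma~\cite{CG88}. Our contribution is to combine these ideas into a
direct proof.

\section{Preliminaries}

\subsection{General notation}

From now on, $\F$ is a finite field with $q$ elements, $n$ and $m$ are positive
integers, and $\log$ is the binary logarithm. For matrices of the same size, we
put $\langle M,X\rangle=\sum_{i,j}M_{ij}X_{ij}$. We write $\Exp_{X}$ for the
average over all matrices $X$ of the size in question, and $\Exp_{\rk X=t}$ for
the average over those of rank $t$.

\begin{fact}\label{fact:full-rank}
Let $1\leq t\leq N$. Then every nonnegative function $\phi$ on $\F^{N\times t}$
or $\F^{t\times N}$ satisfies
\[
\Exp_{\rk U=t}\phi(U)\leq4\Exp_{U}\phi(U).
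\]
\end{fact}

\begin{proof}
The fraction of matrices $U$ with rank $t$ is
\[
\prod_{i=N-t+1}^{N}(1-q^{-i})\geq\prod_{i\geq1}(1-2^{-i})
\geq\frac12\Bigl(1-\sum_{i\geq2}2^{-i}\Bigr)=\frac14.\qedhere
\]
\end{proof}

\subsection{Fourier transform}

Fix a nontrivial additive character $\chi$ of $\F$, and let
$\chi_{M}(X)=\chi(\langle M,X\rangle)$. The average $\Exp_{X}\chi_{M}(X)$ is $1$
if $M=0$, and is $0$ otherwise. Every $f\colon\F^{n\times m}\to\mathbb{C}$ has
the expansion
\[
f=\sum_{M}\widehat f(M)\chi_{M},\qquad\qquad
\widehat f(M)=\Exp_{X}f(X)\overline{\chi_{M}(X)},
\]
and we put $\|\widehat f\|_{1}=\sum_{M}|\widehat f(M)|$. Parseval's identity
states that $\sum_{M}|\widehat f(M)|^{2}=\Exp_{X}|f(X)|^{2}$. The convolution
$(\alpha*\beta)(X)=\Exp_{A}\alpha(A)\beta(X-A)$ has Fourier coefficients
$\widehat\alpha(M)\widehat\beta(M)$.

\subsection{Communication complexity}

We use the standard model of quantum communication with prior entanglement;
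see~\cite{Raz03,LS09}. The cost of a protocol is the worst-case number of qubits
exchanged. A protocol for a partial function produces an output in $\{-1,1\}$ on
every input, although its error is constrained only under the promise. The
following general property of protocols is due to Linial and
Shraibman~\cite[Lemma~12]{LS09}. We state it in the same normalization
as~\cite[Section~2.8]{SS24}.

\begin{thm}[Linial and Shraibman]\label{thm:LS}
Let $\Pi$ be a quantum protocol of cost $C$, with arbitrary prior entanglement,
whose inputs $x$ and $y$ range over finite sets. Then there are finitely many
real functions $\alpha_{i},\beta_{i}$ such that
\[
\Prob[\Pi(x,y)=1]=\sum_{i}\alpha_{i}(x)\beta_{i}(y)
\]
for all $x,y$. Moreover, $\sum_{i}\Exp_{x}\alpha_{i}(x)^{2}\leq4^{C}$ and
$\sum_{i}\Exp_{y}\beta_{i}(y)^{2}\leq4^{C}$, where $x$ and $y$ are uniformly
random.
\end{thm}

We will use it through a familiar consequence.

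\begin{prop}\label{prop:fiber}
Let $\Pi$ be a quantum protocol of cost $C$ on $\F^{n\times m}\times\F^{n\times m}$.
Define $f\colon\F^{n\times m}\to[0,1]$ by $f(X)=\Exp_{A}\Prob[\Pi(A,X-A)=1]$. Then
$\|\widehat f\|_{1}\leq4^{C}$.
\end{prop}

\begin{proof}
In the notation of Theorem~\ref{thm:LS}, we have $f=\sum_{i}\alpha_{i}*\beta_{i}$.
By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\|\widehat f\|_{1}\leq\sum_{i,M}|\widehat{\alpha_{i}}(M)|\,|\widehat{\beta_{i}}(M)|
\leq\Bigl(\sum_{i}\Exp\alpha_{i}^{2}\Bigr)^{1/2}
\Bigl(\sum_{i}\Exp\beta_{i}^{2}\Bigr)^{1/2}\leq4^{C}.\qedhere
\]
\end{proof}

\section{The matrix rank problem}

This section proves Theorem~\ref{thm:main}. Section~\ref{sec:products} treats the
Fourier coefficients of a random product, with and without conditioning on full
rank. Section~\ref{sec:poly} bounds the coefficients of a polynomial that is
bounded on a geometric progression. We combine the two in
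Section~\ref{sec:averages} and apply the result to protocols in
Section~\ref{sec:lower}.

\subsection{Random products and the $\Gamma$ function}\label{sec:products}

Below, $U$ and $U'$ range over $\F^{n\times t}$, and $V$ ranges over
$\F^{t\times m}$.

\begin{lem}\label{lem:products}
Let $M\in\F^{n\times m}$ have rank $s$, and let $t\geq1$ be an integer. Then:
\begin{enumerate}
\item\label{item:uncond} $\Exp_{U,V}\chi_{M}(UV)=q^{-st}$;
\item\label{item:cond} if $t\leq\min\{n,m\}$, then $\Exp_{\rk X=t}\chi_{M}(X)$
depends on $M$ only through $s$, and its value $\Gamma(s,t)$ satisfies
$|\Gamma(s,t)|\leq4q^{-st/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{item:uncond} Since $\langle M,UV\rangle=\langle U\tr M,V\rangle$, every fixed
$U$ satisfies
\begin{equation}\label{eq:indicator}
\Exp_{V}\chi_{M}(UV)=
\begin{cases}
1 & \text{if }U\tr M=0,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
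The condition $U\tr M=0$ says that each of the $t$ columns of $U$ lies in a fixed
subspace of codimension $s$. This has probability $q^{-st}$.

\ref{item:cond} The maps $X\mapsto PXQ$, with $P$ and $Q$ invertible, act
transitively on the matrices of any given rank. As
$\langle PMQ,X\rangle=\langle M,P\tr XQ\tr\rangle$, the average in question
depends only on $s$. Now let $U$ and $V$ be independent, uniformly random matrices
of rank $t$. Their product has rank $t$, and its distribution is invariant under
the above maps. It is therefore uniform on the matrices of rank $t$. As a result,
\begin{align*}
|\Gamma(s,t)|^{2}
&\leq\Exp_{\rk V=t}\Bigl|\Exp_{\rk U=t}\chi_{M}(UV)\Bigr|^{2}\\
&\leq4\Exp_{V}\Bigl|\Exp_{\rk U=t}\chi_{M}(UV)\Bigr|^{2}\\
&=4\Exp_{\rk U'=t}\;\Exp_{\rk U=t}\;\Exp_{V}\chi_{M}((U-U')V)\\
&\leq16\Exp_{\rk U'=t}\;\Exp_{U}\;\Exp_{V}\chi_{M}((U-U')V)\\
&=16q^{-st}.
\end{align*}
Here the first step is Cauchy--Schwarz, the second is Fact~\ref{fact:full-rank},
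and the third expands the square. The fourth is Fact~\ref{fact:full-rank} again,
applicable because the average over $V$ is nonnegative by~\eqref{eq:indicator}.
The last step is~\ref{item:uncond}, since $U-U'$ is uniformly random for each
fixed $U'$.
\end{proof}

\subsection{Polynomials bounded on a geometric progression}\label{sec:poly}

\begin{lem}\label{lem:poly}
Let $\kappa\geq0$ be real. Let $g(z)=\sum_{s\geq0}a_{s}z^{s}$ be a complex
polynomial such that $\sum_{s}|a_{s}|\leq q^{\kappa^{2}}$ and $|g(q^{-t})|\leq1$
for all integers $t\geq1$. Then
\[
|a_{s}|\leq6q^{6\kappa s},\qquad\qquad s=1,2,3,\ldots.
\]
\end{lem}

\begin{proof}
Let $d=\lfloor\kappa\rfloor$. For $s>d$, we have
$|a_{s}|\leq q^{\kappa^{2}}\leq q^{\kappa s}$. It remains to treat
$1\leq s\leq d$, and so we may assume that $d\geq1$. Define
\[
b_{s}=|a_{s}|\,q^{2s^{2}-6ds},\qquad\qquad s=0,1,\ldots,d.
\]
Let $j$ be an index for which $b_{j}$ is largest. We will evaluate $g$ at $q^{-t}$
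for the integer $t=6d-4j$, noting that $t\geq2d\geq d+1$. The point of this
choice is that
\[
|a_{s}|\,q^{-st}=b_{s}\,q^{2j^{2}}\,q^{-2(s-j)^{2}},\qquad\qquad s=0,1,\ldots,d.
\]
Thus, the $j$th term of $g(q^{-t})$ has absolute value $T=b_{j}q^{2j^{2}}$,
whereas the other terms with $s\leq d$ have absolute values summing to at most
$2T\sum_{i\geq1}4^{-i}=2T/3$. The terms with $s>d$ contribute at most
$q^{\kappa^{2}}q^{-(d+1)^{2}}\leq1$. Therefore,
\[
1\geq|g(q^{-t})|\geq T-\frac{2T}{3}-1,
\]
that is, $T\leq6$. For every $s\leq d$, we conclude that
$b_{s}\leq b_{j}\leq T\leq6$ and hence $|a_{s}|\leq6q^{6ds}\leq6q^{6\kappa s}$.
\end{proof}

\subsection{Averages over matrices of a given rank}\label{sec:averages}

The two lemmas show that a bounded function with small Fourier norm cannot tell a
random matrix of large rank from a uniformly random matrix.

\begin{thm}\label{thm:averages}
Let $f\colon\F^{n\times m}\to[0,1]$ satisfy $\|\widehat f\|_{1}\leq q^{\kappa^{2}}$,
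where $\kappa\geq0$. Then for $t=0,1,\ldots,\min\{n,m\}$,
\[
\Bigl|\Exp_{\rk X=t}f(X)-\Exp_{X}f(X)\Bigr|\leq48\,q^{6\kappa-t/2}.
\]
\end{thm}

\begin{proof}
Put $a_{s}=\sum_{\rk M=s}\widehat f(M)$, so that $a_{0}=\Exp_{X}f(X)$ and
$\sum_{s}|a_{s}|\leq q^{\kappa^{2}}$. For every integer $\ell\geq1$,
Lemma~\ref{lem:products}\ref{item:uncond} gives
\[
\sum_{s}a_{s}q^{-s\ell}
=\Exp_{U\in\F^{n\times\ell}}\;\Exp_{V\in\F^{\ell\times m}}f(UV)\in[0,1].
\]
By Lemma~\ref{lem:poly}, it follows that $|a_{s}|\leq6q^{6\kappa s}$ for all
$s\geq1$.

Abbreviate $x=q^{6\kappa-t/2}$. The claim is trivial for $x>1/2$ because $f$
ranges in $[0,1]$. For $x\leq1/2$, we have $t\geq1$, and
Lemma~\ref{lem:products}\ref{item:cond} yields
\begin{equation}\label{eq:series}
\Bigl|\Exp_{\rk X=t}f(X)-a_{0}\Bigr|
=\Bigl|\sum_{s\geq1}a_{s}\Gamma(s,t)\Bigr|
\leq24\sum_{s\geq1}x^{s}\leq48x.
\end{equation}
This completes the proof.
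\end{proof}

\subsection{Communication lower bound}\label{sec:lower}

\begin{thm*}[Theorem~\ref{thm:main}, with an explicit constant]
Let $\min\{n,m\}\geq R>r\geq0$. Let $\Pi$ be a quantum protocol of cost $C$, with
arbitrary prior entanglement, that computes $\RANK_{r,R}^{\F,n,m}$ with error at
most $\frac12-\frac14q^{-r/3}$. Then $C\geq10^{-4}(1+r^{2}\log q)$.
\end{thm*}

\begin{proof}
First, $C\geq1$. Indeed, without communication the distribution of the answer
depends only on the input of the party who gives it, whereas the other party's
input can make $\rk(A+B)$ equal to either $r$ or $R$.

Define $f$ as in Proposition~\ref{prop:fiber}, and let $\kappa=\sqrt{2C/\log q}$.
Then $\|\widehat f\|_{1}\leq4^{C}=q^{\kappa^{2}}$. We have
\[
\frac12\,q^{-r/3}\leq\Exp_{\rk X=R}f(X)-\Exp_{\rk X=r}f(X)\leq96\,q^{6\kappa-r/2},
\]
where the first step uses the correctness of $\Pi$, and the second applies
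Theorem~\ref{thm:averages} with $t=R$ and $t=r$. Taking logarithms gives
$r\leq36\kappa+48/\log q$. Since $\log q\geq1$ and $C\geq1$, we arrive at
\[
r\sqrt{\log q}\leq36\sqrt{2C}+48\leq99\sqrt{C}.
\]
Hence $1+r^{2}\log q\leq(1+99^{2})C\leq10^{4}C$.
\end{proof}

The bound for error $1/4$ follows because $\frac14\leq\frac12-\frac14q^{-r/3}$.
The proof of Theorem~\ref{thm:main} is now complete.

\section{Larger error}

The exponent $t/2$ in Theorem~\ref{thm:averages} is due entirely to the term
$s=1$ in~\eqref{eq:series}. To obtain Theorem~\ref{thm:large-error}, we estimate
that term more carefully.

\begin{lem}\label{lem:level-one}
For $1\leq t\leq\min\{n,m\}$, one has $|\Gamma(1,t)|\leq4q^{-t}$.
\end{lem}

\begin{proof}
Let $u\in\F^{n}$ and $v\in\F^{m}$ be independent and uniformly random, and let
$p=\Prob[uv\tr=0]$. For every $X$ of rank $t$,
Lemma~\ref{lem:products}\ref{item:uncond} with inner dimension $1$ shows that
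$\Exp_{u,v}\chi_{uv\tr}(X)=\Exp_{u,v}\chi_{X}(uv\tr)=q^{-t}$. Averaging over $X$,
\[
p+(1-p)\,\Gamma(1,t)=q^{-t}.
\]
The lemma follows since $0\leq p\leq q^{-n}+q^{-m}\leq2q^{-t}$ and
$1-p=(1-q^{-n})(1-q^{-m})\geq1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large-error}]
Return to~\eqref{eq:series}, where $x=q^{6\kappa-t/2}\leq1/2$. By
Lemma~\ref{lem:level-one}, the term $s=1$ has absolute value at most
$24q^{6\kappa-t}\leq24x^{2}$. The terms with $s\geq2$ contribute at most
$48x^{2}$. Under the hypotheses of Theorem~\ref{thm:averages}, we therefore have
\begin{equation}\label{eq:sharp}
\Bigl|\Exp_{\rk X=t}f(X)-\Exp_{X}f(X)\Bigr|\leq72x^{2}=72\,q^{12\kappa-t},
\end{equation}
the case $x>1/2$ being trivial as before.

Now consider a protocol of cost $C$ and error at most $\frac12-\frac14q^{h-r}$. As
in Section~\ref{sec:lower}, we have $C\geq1$, and we define $f$ by
Proposition~\ref{prop:fiber} and put $\kappa=\sqrt{2C/\log q}$.
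Applying~\eqref{eq:sharp} with $t=R$ and $t=r$ gives
$\frac12q^{h-r}\leq144\,q^{12\kappa-r}$, whence $h\leq12\kappa+9/\log q$. It
follows that $h\sqrt{\log q}\leq12\sqrt{2C}+9\leq26\sqrt{C}$, and so
$1+h^{2}\log q\leq677C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG18}
J.~van Apeldoorn and S.~Gribling,
\emph{Simon's problem for linear functions},
arXiv:1810.12030, 2018.

\bibitem{CHL21}
A.~M. Childs, S.-H. Hung, and T.~Li,
\emph{Quantum query complexity with matrix-vector products},
in Proc. ICALP, 2021. arXiv:2102.11349.

\bibitem{CG88}
B.~Chor and O.~Goldreich,
\emph{Unbiased bits from sources of weak randomness and probabilistic
communication complexity},
SIAM J. Comput., 17 (1988), pp.~230--261.

\bibitem{CS95}
J.~I. Chu and G.~Schnitger,
\emph{Communication complexity of matrix computation over finite fields},
Math. Systems Theory, 28 (1995), pp.~215--228.

\bibitem{CDS26}
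A.~Cohen, R.~G.~L. D'Oliveira, and A.~Sprintson,
\emph{Low-rank masking for single-server matrix multiplication},
arXiv:2609.18876, 2026.

\bibitem{Del78}
P.~Delsarte,
\emph{Bilinear forms over a finite field, with applications to coding theory},
J. Combin. Theory Ser.~A, 25 (1978), pp.~226--241.

\bibitem{GSTW23}
U.~Girish, M.~Sinha, A.~Tal, and K.~Wu,
\emph{Fourier growth of communication protocols for XOR functions},
in Proc. FOCS, 2023. arXiv:2307.13926.

\bibitem{Hay74}
W.~K. Hayman,
\emph{The local growth of power series: a survey of the Wiman--Valiron method},
Canad. Math. Bull., 17 (1974), pp.~317--358.

\bibitem{KNP05}
P.~Koiran, V.~Nesme, and N.~Portier,
\emph{A quantum lower bound for the query complexity of Simon's problem},
in Proc. ICALP, 2005. arXiv:quant-ph/0501060.

\bibitem{LSWW14}
Y.~Li, X.~Sun, C.~Wang, and D.~P. Woodruff,
\emph{On the communication complexity of linear algebraic problems in the message
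passing model},
in Proc. DISC, 2014. arXiv:1407.4755.

\bibitem{LS09}
N.~Linial and A.~Shraibman,
\emph{Lower bounds in communication complexity based on factorization norms},
Random Structures Algorithms, 34 (2009), pp.~368--394. (The cited lemma is
Lemma~10 of the preliminary version in Proc. STOC, 2007.)

\bibitem{Raz03}
A.~A. Razborov,
\emph{Quantum communication complexity of symmetric predicates},
Izv. Math., 67 (2003), pp.~145--159.

\bibitem{SS24}
A.~A. Sherstov and A.~A. Storozhenko,
\emph{The communication complexity of approximating matrix rank},
in Proc. FOCS, 2024. Numbering refers to the full version, arXiv:2410.20094.

\bibitem{SW12}
X.~Sun and C.~Wang,
\emph{Randomized communication complexity for linear algebra problems over finite
fields},
in Proc. STACS, 2012, pp.~477--488.

\bibitem{Wan26}
C.~Wang,
\emph{Tight bounds on the randomized communication complexity of
Vector-in-Subspace},
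arXiv:2610.30052, 2026.

\bibitem{Yao79}
A.~C.-C. Yao,
\emph{Some complexity questions related to distributive computing},
in Proc. STOC, 1979, pp.~209--213.

\bibitem{Yao93}
A.~C.-C. Yao,
\emph{Quantum circuit complexity},
in Proc. FOCS, 1993, pp.~352--361.

\end{thebibliography}

\end{document}
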